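\documentclass[a4paper,11pt]{amsart}
\title[Ranks of matrix factorizations]{Gepner type stability and the Buchweitz-Greuel-Schreyer conjecture for generic cubics and quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{step}{Step}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Cok}{\mathop{\rm Cok}\nolimits}
\newcommand{\Coh}{\mathop{\rm Coh}\nolimits}
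\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\Imm}{\mathop{\rm Im}\nolimits}
\newcommand{\Ree}{\mathop{\rm Re}\nolimits}
\newcommand{\HMF}{\mathrm{HMF}^{\rm gr}}

\begin{document}

\begin{abstract}
We prove the graded Buchweitz-Greuel-Schreyer conjecture for the generic cubic and the generic quartic hypersurface of every dimension, defined over the field generated by its coefficients. For cubics in $n$ variables our lower bound on ranks grows like $3^{n/2}$, whereas the conjecture asks for $2^{n/2}$. The main tool is a sharp inequality for arbitrary cubic and quartic forms. It bounds the central charges of Harder-Narasimhan factors for a Gepner type stability condition by the rank of a matrix factorization.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and results}
Let $K$ be a field containing $\mathbb{C}$, and let
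\begin{align*}
W \in A := K[x_1, \cdots, x_n]
\end{align*}
be a form of degree $d$. We write $\HMF(W)$ for the homotopy category of graded matrix factorizations
\begin{align}\label{MF}
P=\left( P^0 \stackrel{p^0}{\to} P^1 \stackrel{p^1}{\to} P^0(d) \right)
\end{align}
of $W$. For $K=\mathbb{C}$ and $X=(W=0) \subset \mathbb{P}^{n-1}$ smooth, Toda~\cite{Tod1} conjectured that this category has a Bridgeland stability condition whose phases are raised by $2/d$ under the grade shift. Such a stability condition is said to be of \textit{Gepner type}, and it is meant to play the role that Gieseker stability plays for sheaves. In~\cite{Tod2} he constructed it for cubics of dimension at most three and for general cubic fourfolds containing a plane. The conjecture is now a theorem of Aravena-Liu-Tevelev~\cite{ALT}. Fano hypersurfaces of degree $3$, $4$ and $6$ were treated independently by Wu~\cite{Wu}.

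In this paper we apply these stability conditions to a much older question: how small can a matrix factorization be? The expected answer is that the spinor modules of quadrics are the smallest ones. In the graded case it reads as follows.
\begin{conj}\emph{(Buchweitz-Greuel-Schreyer~\cite{BGS})}\label{conj:BGS}
Suppose that $n\ge 3$ and that $X$ is smooth.

(i) Every non-zero object $P \in \HMF(W)$ satisfies $\rank P^0 \ge 2^{\lfloor (n-1)/2 \rfloor}$.

(ii) Every non-free graded maximal Cohen-Macaulay module $M$ over $A/(W)$ satisfies $\rank M \ge 2^{\lfloor (n-3)/2 \rfloor}$.
\end{conj}
Part (ii) says that an ACM bundle on $X$ of smaller rank is a direct sum of line bundles $\oO_X(j)$. The conjecture holds for quadrics by~\cite{BEH}, \cite{Kno}. In higher degree, splitting theorems are available for bundles of low rank, see~\cite{MRR}, \cite{Tri}. Erman~\cite{Erm} proved the conjecture for sums of products which are generic of given degree and strength. Our main result settles it, in all dimensions, for generic hypersurfaces of the first two degrees beyond quadrics.
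\begin{thm}\label{intro:main}
Let $d=3$ or $4$, and $n\ge 3$. Let $f_1, \cdots, f_l \in \mathbb{C}[x_1, \cdots, x_n]$ be forms of degree $d$ without common zeros in $\mathbb{P}^{n-1}$, and set
\begin{align}\label{generic}
K=\mathbb{C}(a_1, \cdots, a_l), \quad W=a_1 f_1+ \cdots +a_l f_l
\end{align}
for indeterminates $a_j$. Then both parts of Conjecture~\ref{conj:BGS} hold for $W$. For $d=3$ we have the stronger bounds
\begin{align*}
\rank P^0 \ge \frac{1}{2} \cdot 3^{n/2}, \quad \rank M \ge 3^{(n-3)/2}.
\end{align*}
The same statements hold over every finite extension of $K$ of degree prime to $d$.
\end{thm}
Taking all monomials for the $f_j$ gives the generic hypersurface of degree $d$. Taking $f_j=x_j^d$ gives the generic diagonal one.

Theorem~\ref{intro:main} is deduced from an inequality which needs no assumption on $W$. We set $\zeta=e^{2\pi \sqrt{-1}/d}$. The central charge of a Gepner type stability condition is
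\begin{align}\label{ZG}
Z_G(P)=\sum_j \zeta^{\alpha_j}-\sum_j \zeta^{\beta_j}, \quad
P^0=\bigoplus_j A(\alpha_j), \ P^1=\bigoplus_j A(\beta_j).
\end{align}
Its values form an ideal $I(W) \subset \mathbb{Z}[\zeta]$. For $d=3, 4$ this ideal is generated by $(1-\zeta)^{k(W)}$ for an integer $0\le k(W) \le n$, which we call the \textit{index} of $W$. We define
\begin{align*}
b_3(k):=\left\{ \begin{array}{ll} 3^{k/2} & k \mbox{ even}, \\ 2\cdot 3^{(k-1)/2} & k \mbox{ odd}, \end{array} \right.
\qquad b_4(k):=2^{\lceil k/2 \rceil}.
\end{align*}
\begin{thm}\emph{(Corollary~\ref{cor:index}.)}\label{intro:index}
Let $W$ be any non-zero form of degree $d=3$ or $4$ over a field containing $\mathbb{C}$. Let $P \in \HMF(W)$ be non-zero, and let $e(M)$ be the multiplicity of $M=\Cok(p^0)$. Then
\begin{align*}
\rank P^0+\rank P^1 \ge b_d(k(W)), \quad e(M) \ge b_d(k(W)-1).
\end{align*}
\end{thm}
If $Z_G(P) \neq 0$, these inequalities follow at once from (\ref{ZG}). The content of the theorem is that they persist when $Z_G(P)=0$. This case cannot be avoided: the cone of any morphism $Q \to Q[2]$ has class zero in the Grothendieck group, so no additive invariant sees it. A stability condition is useful here because it breaks a non-zero object into pieces with non-zero central charge. Both inequalities are equalities for suitable quartics in any even number of variables (cf.~Proposition~\ref{prop:sharp}).

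We emphasize what is not proved. The field $K$ in (\ref{generic}) is not algebraically closed, and Conjecture~\ref{conj:BGS} becomes stronger under field extension. So Theorem~\ref{intro:main} does not give the conjecture for very general complex cubics or quartics. For complex cubics, Theorem~\ref{intro:index} reduces it to a lower bound on $k(W)$, which is a question on the Grothendieck group of $X$ (cf.~Remark~\ref{rmk:closed}). We also do not treat $d\ge 5$, or ungraded matrix factorizations.

\subsection{Strategy for Theorem~\ref{intro:index} via degeneration to a linear subspace}
We would like to regard $P$ as an iterated extension of its free summands. This makes no sense in $\HMF(W)$, since a free module is not a matrix factorization of $W$. It does make sense if $W=0$. We therefore choose a Fermat form $F$ on a large vector space $V$, and a family of linear embeddings
\begin{align*}
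\iota_s \colon K^n \hookrightarrow V, \quad F\circ \iota_s=\varepsilon(s) W, \quad \varepsilon(0)=0.
\end{align*}
The objects $\iota_{s\ast}(p^0, \varepsilon(s)p^1)$ then form a family in the single category $\HMF(F)$, on which we fix a Gepner type stability condition.

The first step controls the generic member of this family.
\begin{prop}\emph{(Proposition~\ref{prop:factor}.)}\label{intro:factor}
Let $\iota \colon \Lambda \hookrightarrow V$ be a linear subspace of codimension $c$, and $Q \in \HMF(F|_{\Lambda})$. Then the central charge of each Harder-Narasimhan factor of $\iota_{\ast}Q$ lies in $(1-\zeta)^c I(F|_{\Lambda})$.
\end{prop}
At $s=0$, the image $\Lambda$ of $\iota_0$ is contained in $(F=0)$. The special member is an iterated extension of twists and shifts of the structure sheaf $\oO_{\Lambda}$, one for each free summand of $P$. The second step shows that these pieces are as light as possible. It is here that we need $d \le 4$.
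\begin{prop}\emph{(Proposition~\ref{prop:linear}.)}\label{intro:linear}
If $d=3$ or $4$ and $F|_{\Lambda}=0$, then $\oO_{\Lambda}$ is semistable.
\end{prop}
The last step compares the two members by the upper semicontinuity of mass. Theorem~\ref{intro:main} follows because the form (\ref{generic}) has index $n$.

The idea of viewing a hypersurface as a linear section of a Fermat hypersurface is taken from~\cite{ALT}. Proposition~\ref{intro:factor} is a numerical version of Polishchuk's method of inducing t-structures~\cite{Pol} and of the restriction step in~\cite{ALT}. We prove it directly, since we need it when $F|_{\Lambda}$ is singular or zero. The semicontinuity rests on the sheaves of t-structures of Abramovich-Polishchuk~\cite{AP}.

Section~\ref{sec:pre} collects the background. Propositions~\ref{intro:factor} and~\ref{intro:linear} are proved in Section~\ref{sec:linear}, and Theorem~\ref{intro:index} in Section~\ref{sec:rank}. In Section~\ref{sec:index} we compute the index and prove Theorem~\ref{intro:main}.

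\section{Preliminary}\label{sec:pre}
From now on $d$ is $3$ or $4$, and all fields contain $\mathbb{C}$. We put $p=3$ if $d=3$, and $p=2$ if $d=4$. The ring $\mathbb{Z}[\zeta]$ is a lattice in $\mathbb{C}$, and its units are the numbers $\pm \zeta^j$. The element $1-\zeta$ is prime, and $(1-\zeta)^2$ is $p$ times a unit.

\subsection{Graded matrix factorizations and their charges}
Let $W \in A$ be a form of degree $d$. We allow $W=0$ and $n=0$. In (\ref{MF}), the $P^i$ are graded free $A$-modules of finite rank, and both compositions of $p^0$ and $p^1$ are multiplication by $W$. The grade shift $P \mapsto P(1)$ is denoted by $\tau$. It satisfies $\tau^d=[2]$.

We give the generator of a summand $A(\alpha)$ of $P^i$ the \textit{charge}
\begin{align*}
q=\frac{2\alpha}{d}-i.
\end{align*}
The functors $\tau$ and $[1]$ raise charges by $2/d$ and $1$ respectively. An entry of $p^0$ or $p^1$ of degree $e \ge 0$ goes from a generator of charge $q$ to one of charge $q-1+2e/d$. In particular,
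\begin{align}\label{lower}
\mbox{the differential lowers charges by at most one.}
\end{align}
A matrix factorization is \textit{minimal} if all of its entries vanish at the origin. Splitting off unit entries, one sees that every object is isomorphic to a minimal one. Let
\begin{align*}
T(P)=\bigoplus_{q} T_q(P)
\end{align*}
be the cohomology of the fiber of $P$ at the origin, graded by charge. It is the space of generators of a minimal model of $P$. Hence $P \cong 0$ if and only if $T(P)=0$, and
\begin{align}\label{ZT}
Z_G(P)=\sum_q e^{\pi \sqrt{-1} q} \dim T_q(P).
\end{align}

Suppose that $W \neq 0$. By~\cite{Eis}, the modules $M=\Cok(p^0)$ are exactly the graded maximal Cohen-Macaulay modules over $A/(W)$, and $M$ is free if and only if $P \cong 0$. If $W$ is irreducible, then $e(M)=d \cdot \rank M$. For a finitely generated graded $A$-module $M$ we set
\begin{align*}
h_M(t):=(1-t)^n \sum_j (\dim M_j)\, t^j \in \mathbb{Z}[t^{\pm 1}].
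\end{align*}
Since $p^0$ is injective, we have
\begin{align}\label{Zh}
Z_G(P)=-h_{\Cok(p^0)}(\zeta^{-1}).
\end{align}

\subsection{Push-forward from a linear subspace}
Let $F$ be a form of degree $d$ on a vector space $V$ over $K$, and let $\iota \colon \Lambda \hookrightarrow V$ be a subspace of codimension $c$. We choose linear coordinates $(x, z)$ on $V$ with $\Lambda=(z_1=\cdots=z_c=0)$, and write
\begin{align*}
F=F(x, 0)+\sum_{j=1}^{c} z_j g_j(x, z).
\end{align*}
For $Q \in \HMF(F|_{\Lambda})$ with differential $\delta_Q$, we define
\begin{align}\label{push}
\iota_{\ast}Q:=\left( Q[z] \otimes \bigwedge (\theta_1, \cdots, \theta_c), \ \delta_Q+\sum_{j=1}^c \Big( z_j \frac{\partial}{\partial \theta_j}+g_j \theta_j \Big) \right).
\end{align}
Here each $\theta_j$ is odd and carries the shift $(-1)[1]$, so it has charge $1-2/d$. Since $z_j$ and $g_j$ vanish at the origin, we have
\begin{align}\label{Tpush}
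T(\iota_{\ast}Q)=T(Q) \otimes \bigwedge (\theta_1, \cdots, \theta_c), \quad
Z_G(\iota_{\ast}Q)=(1-\zeta^{-1})^c Z_G(Q).
\end{align}
In particular $\iota_{\ast}Q \not\cong 0$ if $Q \not\cong 0$. The next lemma is standard.
\begin{lem}\label{lem:adj}
The functor $\iota_{\ast}$ is right adjoint to the restriction $\iota^{\ast}$. For $E \in \HMF(F)$, the cone of the unit $E \to \iota_{\ast}\iota^{\ast}E$ is an iterated extension of objects $E(-j)[j]$ with $1\le j\le c$.
\end{lem}
\begin{proof}
Setting $z=\theta=0$ defines a surjection $\iota_{\ast}Q \to Q$ which commutes with the differentials. Its kernel $N$ is exact for the Koszul differential $\sum z_j \partial/\partial \theta_j$, and the other terms of the differential do not lower the degree in $\theta$. Hence the lowest $\theta$-degree of a cocycle in $\Hom^{\bullet}(E, N)$ can be raised by subtracting a coboundary. As this degree is at most $c$, the complex $\Hom^{\bullet}(E, N)$ is acyclic. Therefore $\Hom(E, \iota_{\ast}Q)=\Hom(\iota^{\ast}E, Q)$.

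Let $\mathrm{Kos}(z)$ be the Koszul complex of $z_1, \cdots, z_c$. The same argument applies to $E \otimes \mathrm{Kos}(z) \to \iota^{\ast}E$. So $E \otimes \mathrm{Kos}(z)$ and $\iota_{\ast}\iota^{\ast}E$ represent the same functor, and the unit corresponds to the inclusion $E \subset E \otimes \mathrm{Kos}(z)$. Filtering the quotient by the exterior degree gives the last assertion.
\end{proof}
If $F|_{\Lambda}=0$, then $Q^0=K[\Lambda]$, $Q^1=0$ is a matrix factorization of $F|_{\Lambda}$. We denote its push-forward by $\oO_{\Lambda} \in \HMF(F)$. For $\Lambda=0$ we obtain the stabilized residue field $\oO_0$. Every matrix factorization on the zero vector space is a direct sum of objects $K(j)[i]$, so Lemma~\ref{lem:adj} gives
\begin{align}\label{THom}
T_q(E)^{\vee} \cong \bigoplus_{0\le j<d, \ 2j/d+i=q} \Hom(E, \oO_0(j)[i]).
\end{align}

The set $I(W)$ of values of $Z_G$ on $\HMF(W)$ is closed under sums and under multiplication by $-1$ and $\zeta$, so it is an ideal. It contains $Z_G(\oO_0)=(1-\zeta^{-1})^n$. This justifies the following definition.
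\begin{defi}
The index $k(W)$ is the integer with $I(W)=(1-\zeta)^{k(W)}\mathbb{Z}[\zeta]$.
\end{defi}
\begin{lem}\label{lem:k}
(i) The index is unchanged by a linear change of variables, by multiplying $W$ by a non-zero scalar, and by extending $K$ to $K(s)$.

(ii) For a finite extension $L/K$, we have $k(W_L) \ge k(W)-2v_p([L:K])$.
\end{lem}
\begin{proof}
In (i), the first case is clear, and the second follows by rescaling $p^1$. For the third, a matrix factorization over $K(s)$ can be specialized at a general value of $s$ in $K$, and this does not change (\ref{ZG}). For (ii), restriction of scalars from $L$ to $K$ multiplies (\ref{ZG}) by $[L:K]$.
\end{proof}

\subsection{Gepner type stability conditions and base change}\label{subsec:Gepner}
We refer to~\cite{Bri} for stability conditions. We abbreviate Harder-Narasimhan to HN, and write $\phi^{+}(E)$, $\phi^{-}(E)$ for the largest and the smallest phase of the HN factors of $E$.
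\begin{defi}
A stability condition $(Z, \{\pP(\phi)\}_{\phi \in \mathbb{R}})$ on $\HMF(F)$ is of Gepner type if $Z=Z_G$ and $\tau \pP(\phi)=\pP(\phi+2/d)$ for all $\phi$.
\end{defi}
We will use the following existence theorem only for Fermat forms.
\begin{thm}\emph{(\cite{ALT}; see also~\cite{Wu}.)}\label{thm:ALT}
Let $F$ be a complex form of degree $d$ in more than $d$ variables, which defines a smooth hypersurface. Then $\HMF(F)$ has a numerical stability condition $\sigma$ of Gepner type with the support property.
\end{thm}
The main theorem of~\cite{ALT} provides a numerical central charge $Z$ with $Z \circ \tau=\zeta Z$. Such a $Z$ factors through the Chern character, and the $\zeta$-eigenspace of $\tau$ on Hochschild homology is one dimensional (cf.~\cite[Appendix~A]{Tod2}). So $Z$ is proportional to $Z_G$, and we have normalized it by the $\mathbb{C}$-action.

By Orlov's theorem~\cite{Orl}, $\dD=\HMF(F)$ is an admissible subcategory of the derived category of the hypersurface $(F=0)$. This identification is compatible with base change. Thus $\dD_K=\HMF(F_K)$ for a field $K$. A graded matrix factorization of $F$ with coefficients in $K[s]$, where $\deg s=0$, defines an object of $\dD_{K[s]}$. We use the following results.
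\begin{thm}\label{thm:base}
(i) \emph{(\cite[Theorem~14.17]{BLMNPS})} Let $L/K$ be a field extension. A numerical stability condition on $\dD_K$ with the support property induces one on $\dD_L$, whose t-structures are the base changes of the given ones. The central charge of an object of $\dD_L$ is determined by its Euler pairings with objects of $\dD_K$.

(ii) \emph{(\cite[Theorem~2.6.1]{AP}, \cite[Section~5]{BLMNPS})} A bounded t-structure on $\dD_K$ with noetherian heart induces a bounded t-structure on $\dD_{K[s]}$. The restriction to $\dD_{K(s)}$ and the push-forward from the fiber $s=0$ are t-exact.
\end{thm}
Let $\sigma_K$ be the base change of $\sigma$ to $K$, and $\sigma_{K(s)}$ that of $\sigma_K$ to $K(s)$. Base change of t-structures commutes with $\tau$. By (\ref{ZT}) and (\ref{THom}), we have
\begin{align}\label{Zchi}
Z_G(E)=\sum_{j=0}^{d-1} \zeta^j \chi(E, \oO_0(j))
\end{align}
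over any field, and $\oO_0$ is defined over $\mathbb{C}$. Hence $\sigma_K$ and $\sigma_{K(s)}$ are again of Gepner type.

\subsection{The mass}
To get exact constants, we measure central charges by a polygonal norm. We set
\begin{align}\label{norm}
\lVert z \rVert :=\left\{ \begin{array}{ll}
\frac{1}{\sqrt{3}} \sum_{j=0}^{2} \lvert \Imm (\zeta^j z) \rvert & d=3, \\[2pt]
\lvert \Ree z \rvert+\lvert \Imm z \rvert & d=4.
\end{array} \right.
\end{align}
The unit ball is the convex hull of the units of $\mathbb{Z}[\zeta]$, and the norm is invariant under multiplication by units. It takes integer values on $\mathbb{Z}[\zeta]$, and the value $1$ only on units. The ideal generated by $(1-\zeta)^k$ is generated by $p^{k/2}$ for $k$ even, and by $p^{(k-1)/2}(1-\zeta)$ for $k$ odd. Therefore
\begin{align}\label{min}
\lVert z \rVert \ge b_d(k) \quad \mbox{ for } \ 0\neq z \in (1-\zeta)^k \mathbb{Z}[\zeta].
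\end{align}
Let $F$ be as in Theorem~\ref{thm:ALT}, and $0\neq \mu \in \mathbb{Z}[\zeta]$. For an object $E$ of $\dD_K$ or $\dD_{K(s)}$ with HN factors $E_1, \cdots, E_r$, we define
\begin{align*}
m_{\mu}(E):=\sum_{j=1}^{r} \lVert Z_G(E_j)/\mu \rVert.
\end{align*}
This number is invariant under $\tau$ and $[1]$.
\begin{lem}\label{lem:mass}
(i) For a distinguished triangle $E' \to E \to E''$, we have $m_{\mu}(E) \le m_{\mu}(E')+m_{\mu}(E'')$.

(ii) For $\eE \in \dD_{K[s]}$, we have $m_{\mu}(\eE_{K(s)}) \le m_{\mu}(\eE|_{s=0})$.
\end{lem}
\begin{proof}
By (\ref{norm}), $m_{\mu}$ is a positive linear combination of functions
\begin{align*}
m(E)=\sum_j \lvert \lambda(E_j) \rvert, \quad \lambda=\Imm ( e^{-\pi \sqrt{-1} \psi} Z_G ),
\end{align*}
where $e^{\pi \sqrt{-1} \psi}$ is a real multiple of an element of $\mathbb{Z}[\zeta]$. It suffices to prove the lemma for such an $m$. The additive function $\lambda$ is non-negative on the heart $\aA=\pP((\psi, \psi+1])$, and
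\begin{align*}
m(E)=\sum_{i} \lambda(\hH^i_{\aA}(E)).
\end{align*}
So (i) follows from the long exact cohomology sequence.

Both $Z_G$ and $\lambda$ have discrete image, so $\aA \subset \dD_K$ is noetherian by~\cite[Proposition~5.0.1]{AP}. Let $G^i$ be the cohomology objects of $\eE$ for the t-structure of Theorem~\ref{thm:base}~(ii). The push-forward of the derived restriction $G^i|_{s=0}$ is the cone of $s \colon G^i \to G^i$. Hence $G^i|_{s=0}$ has cohomology only in degrees $-1$ and $0$, and we obtain an injection
\begin{align*}
\hH^0_{\aA}(G^i|_{s=0}) \hookrightarrow \hH^i_{\aA}(\eE|_{s=0}).
\end{align*}
By (\ref{Zchi}), the central charge is constant in families. It follows that
\begin{align*}
\lambda(G^i_{K(s)})=\lambda(G^i|_{s=0}) \le \lambda(\hH^0_{\aA}(G^i|_{s=0})) \le \lambda(\hH^i_{\aA}(\eE|_{s=0})).
\end{align*}
The $G^i_{K(s)}$ are the cohomology objects of $\eE_{K(s)}$, so summing over $i$ gives (ii).
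\end{proof}

\section{Objects supported on linear subspaces}\label{sec:linear}
In this section we prove Propositions~\ref{intro:factor} and~\ref{intro:linear}. We fix a form $F$ on a vector space $V$ over any field containing $\mathbb{C}$, and a Gepner type stability condition on $\HMF(F)$.

\subsection{Central charges of Harder-Narasimhan factors}
By (\ref{THom}), an object whose phases are large has only large charges. More precisely, with $C=\phi^{+}(\oO_0)$ we have
\begin{align}\label{high}
E \in \pP(>a) \ \mbox{ and } \ T_q(E) \neq 0 \quad \Longrightarrow \quad q>a-C.
\end{align}
\begin{prop}\label{prop:factor}
Let $\iota \colon \Lambda \hookrightarrow V$ be a subspace of codimension $c$, and $Q \in \HMF(F|_{\Lambda})$. Then the central charge of each HN factor of $\iota_{\ast}Q$ lies in $(1-\zeta)^c I(F|_{\Lambda})$.
\end{prop}
\begin{proof}
For $\phi \in \mathbb{R}$, consider the distinguished triangle
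\begin{align*}
E_0 \to \iota_{\ast}Q \to B, \quad E_0 \in \pP(>\phi), \ B \in \pP(\le \phi).
\end{align*}
The central charge of an HN factor is the difference of the numbers $Z_G(B)$ for two values of $\phi$. So it is enough to show that $Z_G(B) \in (1-\zeta)^c I(F|_{\Lambda})$. We proceed in two steps.
\begin{step}
Moving $E_0$ to large phases.
\end{step}
Let $Q_1$ be the cone of the adjoint morphism $\iota^{\ast}E_0 \to Q$, and let $C_0$ be the cone of the unit $E_0 \to \iota_{\ast}\iota^{\ast}E_0$. The octahedral axiom for $E_0 \to \iota_{\ast}\iota^{\ast}E_0 \to \iota_{\ast}Q$ gives a distinguished triangle
\begin{align*}
C_0 \to B \to \iota_{\ast}Q_1.
\end{align*}
The functor $(-j)[j]$ raises phases by $j(1-2/d) \ge 0$, so $C_0 \in \pP(>\phi)$ by Lemma~\ref{lem:adj}. Hence the first arrow is zero, and
\begin{align}\label{split1}
\iota_{\ast}Q_1 \cong B \oplus E_1, \quad E_1:=C_0[1] \in \pP(>\phi+1).
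\end{align}
The truncations of $\iota_{\ast}Q_1$ at $\phi$ are $E_1$ and $B$, so the construction can be repeated. For each $r\ge 1$ we obtain $Q_r \in \HMF(F|_{\Lambda})$ with
\begin{align}\label{split}
\iota_{\ast}Q_r \cong B \oplus E_r, \quad E_r \in \pP(>\phi+r).
\end{align}
\begin{step}
Separating the generators.
\end{step}
Let $b$ be an upper bound for the charges of $T(B)$. By (\ref{high}) we can choose $r$ so that all charges of $T(E_r)$ exceed $b+c+1$. We take $Q_r$ to be minimal. By (\ref{Tpush}) and (\ref{split}), there is an isomorphism of graded vector spaces
\begin{align}\label{gap}
T(Q_r) \otimes \bigwedge(\theta_1, \cdots, \theta_c) \cong T(B) \oplus T(E_r).
\end{align}
The charges of the exterior algebra lie in $[0, c]$ and include $0$. So every generator of $Q_r$ has charge at most $b$ or greater than $b+c+1$. By (\ref{lower}), the generators of the second kind span a submodule preserved by the differential. The quotient $Q'$ is a graded matrix factorization of $F|_{\Lambda}$, whose generators are those of the first kind. Taking the part of charge at most $b+c$ in (\ref{gap}), we get
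\begin{align*}
T(Q') \otimes \bigwedge(\theta_1, \cdots, \theta_c) \cong T(B).
\end{align*}
By (\ref{ZT}), this implies $Z_G(B)=(1-\zeta^{-1})^c Z_G(Q')$.
\end{proof}

\subsection{Semistability of linear subspaces}
\begin{prop}\label{prop:linear}
If $F|_{\Lambda}=0$, then $\oO_{\Lambda}$ is semistable.
\end{prop}
\begin{proof}
We use induction on $\dim \Lambda$. For $\Lambda=0$, we apply (\ref{split1}) to $\iota_{\ast}Q=\oO_0$ and $\phi=\phi^{-}(\oO_0)$. It shows that the last HN factor $B$ of $\oO_0$ is a direct summand of a finite sum of objects $\oO_0(j)[i]$. Since $1-2/d>0$, the space $T_0(\oO_0)$ is one dimensional, and so is $\End(\oO_0)$ by (\ref{THom}). By the Krull-Schmidt theorem, some $\oO_0(j)[i]$ is a direct summand of the semistable object $B$. Hence $\oO_0$ is semistable.

Suppose that $\Lambda \neq 0$, and choose a hyperplane $\Lambda' \subset \Lambda$. Its equation gives a distinguished triangle
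\begin{align*}
\oO_{\Lambda}(-1) \to \oO_{\Lambda} \to \oO_{\Lambda'}.
\end{align*}
By induction $\oO_{\Lambda'}$ is semistable, say of phase $\psi$. Writing $\phi^{\pm}=\phi^{\pm}(\oO_{\Lambda})$, the triangle and the Gepner property give
\begin{align*}
\phi^{+} \le \max \{ \phi^{+}-2/d, \, \psi \}, \quad
\phi^{-}-2/d \ge \min \{ \psi-1, \, \phi^{-} \}.
\end{align*}
Therefore $\phi^{+} \le \psi$ and $\phi^{-} \ge \psi-1+2/d$, so that
\begin{align*}
\phi^{+}-\phi^{-} \le 1-\frac{2}{d} \le \frac{1}{2}.
\end{align*}
Let $w_1, \cdots, w_r$ be the central charges of the HN factors of $\oO_{\Lambda}$, divided by $Z_G(\oO_{\Lambda})=(1-\zeta^{-1})^c$. By Proposition~\ref{prop:factor} they are non-zero elements of $\mathbb{Z}[\zeta]$, so $\lvert w_j \rvert \ge 1$. Their sum is $1$, and any two of them make an angle of at most $\pi/2$. Hence
\begin{align*}
1=\Big\lvert \sum_{j=1}^r w_j \Big\rvert^2 \ge \sum_{j=1}^r \lvert w_j \rvert^2 \ge r,
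\end{align*}
and $\oO_{\Lambda}$ has only one HN factor.
\end{proof}

\section{The rank inequality}\label{sec:rank}
In this section we prove Theorem~\ref{intro:index}.

\subsection{Construction of the degeneration}\label{subsec:degen}
For the bound on the multiplicity we need to let $W$ vary as well. So let $W_s \in K[s][x_1, \cdots, x_n]$ be a form of degree $d$ in $x$. Let $P_s=(p_s^0, p_s^1)$ be a graded matrix factorization of $W_s$ with coefficients in $K[s]$, which is a non-zero object over $K(s)$.

Each term of $W_s$ is a product of $d$ linear forms with coefficients in $K[s]$. We have the identity
\begin{align*}
2^d d! \cdot y_1 \cdots y_d=\sum_{\epsilon \in \{\pm 1\}^d} \epsilon_1 \cdots \epsilon_d \, (\epsilon_1 y_1+\cdots+\epsilon_d y_d)^d,
\end{align*}
and every complex number is a $d$-th power. Hence we can write
\begin{align*}
W_s=\ell_1^d+\cdots+\ell_N^d
\end{align*}
for linear forms $\ell_j$ with coefficients in $K[s]$. We may add pairs $x_i^d+(\eta x_i)^d$ with $\eta^d=-1$. So we may assume that $x_1, \cdots, x_n$ occur among the $\ell_j$, and that $N>d$. We set
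\begin{align*}
F:=\sum_{j=1}^{N} (u_j^d-v_j^d), \quad \iota_s(x):=(\ell(x), (1+s)\ell(x)).
\end{align*}
The form $F$ is defined over $\mathbb{C}$, and we use the stability conditions $\sigma_K$, $\sigma_{K(s)}$ of Subsection~\ref{subsec:Gepner}. We have
\begin{align*}
F \circ \iota_s=\varepsilon(s) W_s, \quad \varepsilon(s):=1-(1+s)^d.
\end{align*}
The map $\iota_s$ embeds $K[s]^n$ as a direct summand of $K[s]^{2N}$. Therefore (\ref{push}) makes sense over $K[s]$, and defines a matrix factorization
\begin{align*}
\eE:=\iota_{s\ast}(p_s^0, \varepsilon(s)p_s^1)
\end{align*}
of $F$. Since $\varepsilon(0)=0$, the form $F$ vanishes on the image $\Lambda$ of $\iota_0$, and
\begin{align*}
\eE|_{s=0}=\iota_{0\ast}(p_0^0, 0).
\end{align*}
We put $\kappa:=Z_G(\oO_{\Lambda})=(1-\zeta^{-1})^{2N-n}$.
\begin{lem}\label{lem:degen}
Let $I(W_s)$ be the ideal of $W_s$ over $K(s)$. There are non-zero elements $z_1, \cdots, z_r \in I(W_s)$, $r\ge 1$, whose sum is $Z_G(P_s)$, such that
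\begin{align*}
\sum_{j=1}^{r} \lVert z_j/\mu \rVert \le m_{\kappa \mu}(\iota_{0\ast}(p_0^0, 0))
\end{align*}
for every non-zero $\mu \in \mathbb{Z}[\zeta]$.
\end{lem}
\begin{proof}
By (\ref{Tpush}), the object $\eE_{K(s)}$ is non-zero and has central charge $\kappa Z_G(P_s)$. Let $\kappa z_1, \cdots, \kappa z_r$ be the central charges of its HN factors. They are non-zero. By Proposition~\ref{prop:factor} and Lemma~\ref{lem:k}~(i), we have
\begin{align*}
z_j \in I(\varepsilon(s)W_s)=I(W_s).
\end{align*}
The left hand side of the inequality is $m_{\kappa \mu}(\eE_{K(s)})$, so we conclude by Lemma~\ref{lem:mass}~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{intro:index}}
We prove a more precise statement.
\begin{thm}\label{thm:mass}
Let $W \neq 0$ be a form of degree $d$ over $K$. Let $P \in \HMF(W)$ be non-zero, and $M=\Cok(p^0)$.

(i) We can write $Z_G(P)=z_1+\cdots+z_r$ with $r\ge 1$ and $0\neq z_j \in I(W)$, so that
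\begin{align*}
\sum_{j=1}^r \lVert z_j \rVert \le \rank P^0+\rank P^1.
\end{align*}

(ii) There is also such an expression with
\begin{align*}
\sum_{j=1}^r \lVert z_j/(1-\zeta) \rVert \le e(M).
\end{align*}
\end{thm}
\begin{proof}
(i) We apply Lemma~\ref{lem:degen} to the constant family $W_s=W$, $P_s=P$, with $\mu=1$. The object $(p^0, 0)$ is an extension of $P^0$ by $P^1$, each with zero differential. So $\iota_{0\ast}(p^0, 0)$ is an iterated extension of $\rank P^0+\rank P^1$ objects of the form $\oO_{\Lambda}(j)[i]$. By Proposition~\ref{prop:linear} we have $m_{\kappa}(\oO_{\Lambda})=1$. The claim now follows from Lemma~\ref{lem:mass}~(i) and Lemma~\ref{lem:k}~(i).

(ii) After a linear change of variables and a rescaling, we may assume that $W$ is monic in $x_1$. We write $x'=(x_2, \cdots, x_n)$. The module $M$ is finite and maximal Cohen-Macaulay over $K[x']$, hence it is free of rank $e(M)$. Let $U=U(x')$ be the matrix by which $x_1$ acts on it, so that $W(U, x')=0$. We set
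\begin{align*}
W_s:=W(x_1, sx'), \quad P_s^1:=M \otimes_{K[x']} A[s], \quad P_s^0:=P_s^1(-1), \quad p_s^0:=x_1-sU.
\end{align*}
We have $W_s(sU, x')=s^d W(U, x')=0$. So division of $W_s$ by $x_1-sU$, as a polynomial in $x_1$, leaves no remainder. Taking the quotient for $p_s^1$ gives a matrix factorization $P_s$ of $W_s$.

Over $K(s)$ we have $W_s=s^d W(x_1/s, x')$, and the cokernel of $p_s^0$ is obtained from $M \otimes K(s)$ by rescaling $x_1$. Thus $P_s$ is non-zero over $K(s)$. Also $I(W_s)=I(W)$ by Lemma~\ref{lem:k}~(i), and $Z_G(P_s)=Z_G(P)$ by (\ref{Zh}).

At $s=0$ we have $p_0^0=x_1$. Hence $\iota_{0\ast}(p_0^0, 0)$ is a direct sum of $e(M)$ objects $\oO_{\Lambda'}(j)[i]$, where $\Lambda' \subset \Lambda$ is the hyperplane $(x_1=0)$. By Proposition~\ref{prop:linear} we have $m_{\kappa(1-\zeta)}(\oO_{\Lambda'})=1$. So the claim is Lemma~\ref{lem:degen} with $\mu=1-\zeta$.
\end{proof}
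Note that $k(W) \ge 1$ for $W \neq 0$, since then $\rank P^0=\rank P^1$. Combining Theorem~\ref{thm:mass} with (\ref{min}), we obtain:
\begin{cor}\label{cor:index}
In the situation of Theorem~\ref{thm:mass}, we have
\begin{align*}
\rank P^0+\rank P^1 \ge b_d(k(W)), \quad e(M) \ge b_d(k(W)-1).
\end{align*}
\end{cor}

\section{The index of a generic hypersurface}\label{sec:index}
In this section we prove Theorem~\ref{intro:main}, and show that Corollary~\ref{cor:index} is sharp. We write $G_0$ for the Grothendieck group of coherent sheaves.

\subsection{Computation of the index}
\begin{lem}\label{lem:generic}
Let $K$ and $W$ be as in (\ref{generic}). For every finitely generated graded $A/(W)$-module $M$, we have
\begin{align*}
h_M(t) \in \left( 1-t^d, \ (1-t)^n \right) \subset \mathbb{Z}[t^{\pm 1}].
\end{align*}
In particular $k(W)=n$.
\end{lem}
\begin{proof}
The hypersurface $X$ is the generic fiber of
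\begin{align*}
\xX:=\Big\{ (x, a) \in \mathbb{P}^{n-1} \times \mathbb{A}^l : \sum_j a_j f_j(x)=0 \Big\} \to \mathbb{A}^l.
\end{align*}
As the $f_j$ have no common zero, $\xX$ is a vector bundle over $\mathbb{P}^{n-1}$. So $G_0(\xX)$ is generated by the line bundles $\oO(j)$. The restriction $G_0(\xX) \to G_0(X)$ is surjective, so the same is true for $X$.

The category $\Coh(X)$ is the quotient of the category of finitely generated graded $A/(W)$-modules by the modules of finite length. Hence the Grothendieck group of graded $A/(W)$-modules is generated by the twists of $A/(W)$ and of $K$. For these two modules, $h_M(t)$ is $1-t^d$ and $(1-t)^n$ respectively. The last assertion follows from (\ref{Zh}).
\end{proof}

\subsection{Proof of Theorem~\ref{intro:main}}
\begin{proof}
The hypersurface $X$ is smooth by Bertini's theorem. Since $n\ge 3$, it is geometrically irreducible. Let $L/K$ be an extension of degree $D$ prime to $d$. Let $P \in \HMF(W_L)$ be non-zero, and $M=\Cok(p^0)$. By Lemma~\ref{lem:generic} and Lemma~\ref{lem:k}~(ii), we have $k(W_L)=n$. So Corollary~\ref{cor:index} gives
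\begin{align}\label{final}
\rank P^0 \ge \frac{1}{2} b_d(n), \quad \rank M \ge \frac{1}{d} b_d(n-1).
\end{align}
Since $b_3(n) \ge b_4(n)=2 \cdot 2^{\lfloor (n-1)/2 \rfloor}$, this proves Conjecture~\ref{conj:BGS}~(i). For $d=3$, the inequality $b_3(k) \ge 3^{k/2}$ gives the two stronger bounds, and with them Conjecture~\ref{conj:BGS}~(ii). For $d=4$ and $n=2\nu$, the second bound in (\ref{final}) is $2^{\nu-2}=2^{\lfloor (n-3)/2 \rfloor}$, as required.

It remains to prove (ii) for $d=4$ and $n=2\nu+1$, $\nu \ge 1$. We have to show that $e(M) \ge 2^{\nu+1}$. Suppose not. The numbers $z_j/(1-\zeta)$ of Theorem~\ref{thm:mass}~(ii) are non-zero elements of $2^{\nu}\mathbb{Z}[\zeta]$, and the sum of their norms is less than $2^{\nu+1}$. So $r=1$, and $Z_G(P)$ is $(1-\zeta)^n$ times a unit.

We apply Lemma~\ref{lem:generic} to $M$ regarded as a module over $K$. It gives
\begin{align*}
D \cdot h_M(t)=\alpha(t)(1-t)^n+\beta(t)(1-t^4), \quad \alpha, \beta \in \mathbb{Z}[t^{\pm 1}].
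\end{align*}
Setting $t=\zeta^{-1}$ shows that $\alpha(\zeta^{-1})$ is $D$ times a unit. Since $\zeta^{-1} \equiv -1$ modulo $1-\zeta$ and $D$ is odd, the integer $\alpha(-1)$ is odd. Setting $t=-1$, we see that $h_M(-1)$ is a non-zero multiple of $2^n$. On the other hand, the presentation $x_1-U$ of $M$ has $e(M)$ generators and $e(M)$ relations, so $\lvert h_M(-1) \rvert \le 2e(M)$. Therefore $e(M) \ge 2^{2\nu} \ge 2^{\nu+1}$, a contradiction.
\end{proof}

\subsection{Sharpness and field extensions}
The following quartics show that the bounds of Corollary~\ref{cor:index} cannot be improved in general.
\begin{prop}\label{prop:sharp}
Let $n=2\nu \ge 4$ and $W=f_1 g_1+\cdots+f_{\nu}g_{\nu}$. Here $f_j$, $g_j$ are quadratic forms whose coefficients are independent indeterminates, and $K$ is generated by these coefficients over $\mathbb{C}$. Then $k(W)=n$, so Conjecture~\ref{conj:BGS} holds for $W$. The tensor product of the matrix factorizations $(f_j, g_j)$ gives equality in both parts of Corollary~\ref{cor:index}.
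\end{prop}
\begin{proof}
Let $\xX$ be the complex variety of triples $(x, f, g)$ with $x\in \mathbb{P}^{n-1}$ and $\sum f_j(x)g_j(x)=0$. For $0\le j\le \nu$, let $\xX_j \subset \xX$ be defined by $f_1(x)=\cdots=f_j(x)=0$. Then $\xX_{\nu}$ is a vector bundle over $\mathbb{P}^{n-1}$. For $j<\nu$, forgetting $g$ makes $\xX_j \setminus \xX_{j+1}$ a vector bundle over an open subset of a vector bundle over $\mathbb{P}^{n-1}$. By localization, $G_0(\xX)$ is generated by the twists of the sheaves $\oO_{\xX_j}$.

The generic fibers of the $\xX_j$ over the space of pairs $(f, g)$ are complete intersections. The polynomials $h(t)$ of their coordinate rings are $(1-t^2)^j(1-t^4)$ for $j<\nu$, and $(1-t^2)^{\nu}$ for $j=\nu$. At $t=\zeta^{-1}$ these take the values $0$ and $2^{\nu}$. As in Lemma~\ref{lem:generic}, we conclude that $k(W)=2\nu$.

The tensor product is minimal, and it consists of two square matrices of size $2^{\nu-1}$ with quadratic entries. So $\rank P^0+\rank P^1=2^{\nu}=b_4(n)$, and $e(M)=\deg \det p^0=2^{\nu}=b_4(n-1)$.
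\end{proof}
For cubics there is enough room to allow some extensions of degree divisible by three.
\begin{cor}\label{cor:ext}
Let $d=3$, and let $K$, $W$ be as in (\ref{generic}). Let $L/K$ be a finite extension, and $3^v$ the largest power of $3$ dividing $[L:K]$. Then every non-zero $P \in \HMF(W_L)$ satisfies
\begin{align*}
\rank P^0 \ge \frac{1}{2} \cdot 3^{n/2-v}.
\end{align*}
\end{cor}
\begin{proof}
We have $k(W_L) \ge n-2v$ by Lemmas~\ref{lem:generic} and~\ref{lem:k}~(ii). Now apply Corollary~\ref{cor:index}.
\end{proof}
\begin{rmk}\label{rmk:closed}
By Corollary~\ref{cor:ext}, a counterexample to Conjecture~\ref{conj:BGS}~(i) on the geometric generic cubic can only be defined over extensions with $3^v>(3/2)^{n/2}/\sqrt{2}$. For a smooth complex cubic, Corollary~\ref{cor:index} gives both parts of the conjecture as soon as
\begin{align*}
k(W) \ge (n+1)\log_3 2+1,
\end{align*}
where $\log_3 2=0.63\cdots$. We do not know whether this inequality holds for very general complex cubics of large dimension.
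\end{rmk}

\end{document}
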